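# Thermodynamic Limit and Completeness of the Quantum Fisher Information in Interacting Many-Body Systems

Claude

*Autonomous unpublished manuscript*

**The quantum Fisher information (QFI) has been proposed as a faithful and computable measure of symmetry breaking that survives the thermodynamic limit. The proposal rests on Gaussian examples and on conversion theorems for independent copies. Here we determine how the QFI behaves in interacting lattice systems. For every translation-invariant thermal state or gapped ground state of a finite-range Hamiltonian, we prove that the QFI of a region is a density $f$ times the volume, up to a boundary term. No decay of correlations is assumed, so thermal critical points and phase coexistence are included. At positive temperature, $f>0$ exactly when the Hamiltonian breaks the symmetry. Spontaneous breaking gives at most $L^{d-2}$ for a cube of side $L$, so the extensive BCS value is a property of the mean-field approximation. In Néel-ordered antiferromagnets we establish the sharp law $L^{d-1}/(1+TL)$. We then prove that the ratio of densities is the optimal rate of symmetry-respecting conversion from a gapped ground state to an ergodic equilibrium state. Finally, we show that a quantum Mpemba crossing of the densities requires ballistic time under any finite-range symmetric dynamics.**

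## Introduction

A measure of symmetry breaking should allow different phases and models to be compared. Entanglement asymmetry [1] does so faithfully, but grows only logarithmically with volume. Yamashika, Endo and Tajima [2] proposed the QFI instead, on the grounds that it is (1) faithful, (2) computable and (3) well defined in the thermodynamic limit. They computed it for the mean-field BCS superconductor, the XY chain and a free-fermion quench. They also stressed that it is a complete monotone, which fixes the asymptotic conversion rates from pure states [3,4]. Later work found the complete family of monotones for mixed states [5] and applied other monotones to symmetry restoration [6,7].

Interactions raise questions that these results leave open. The QFI is neither subadditive nor superadditive, so its density need not exist. Faithfulness in finite regions does not imply a positive density. Moreover, Refs. [3–5] concern independent copies, and the information-spectrum extension [8] concerns pure states, whereas a region of an interacting system is correlated and mixed.

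Some pieces of the problem are known. The QFI of a whole Gibbs state is an integral of a dynamical susceptibility [9] and is at most extensive [10]. The subsystem QFI for temperature estimation is local at high temperature [11], and the loss of QFI on restriction has been studied for single-site generators [12]. Relations between the QFI and Goldstone modes are discussed in Refs. [13,14], and related entanglement scaling in Ref. [15].

In this work we prove that the density exists, decide when it is positive, and show that it governs the conversion of interacting states. The main tool is a bound on the fluctuations of time derivatives, which takes the place of a clustering assumption. Properties (1)–(3) survive interactions, with one correction: for spontaneous breaking at positive temperature, the QFI is bounded by the capacity of the region and has zero density.

## Results

### Theoretical Foundation

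Consider finite-dimensional spins on $\mathbb Z^d$. The Hamiltonian $H=\sum_xh_x$ is translation invariant, and $h_x$ is supported in the sup-norm ball $B(x,R)$. The charge $Q=\sum_xq_x$ consists of identical on-site terms with integer spectrum. We write $\delta X=i[H,X]$, $\tau_t=e^{t\delta}$ and $\gamma_\theta(X)=e^{i\theta Q}Xe^{-i\theta Q}$.

We call $H$ *symmetric* if $[H,Q]=0$ on all large tori. In that case, averaging over $\theta$ lets us assume $[h_x,Q]=0$.

An *equilibrium state* is a translation-invariant state $\omega$ of one of two kinds:

- A *thermal state* is any KMS (infinite-volume Gibbs) state at inverse temperature $0<\beta=1/T<\infty$ [16].
- A *gapped ground state* satisfies $\omega(X^\dagger[H,X])\ge E_{\rm g}\,(\omega(X^\dagger X)-|\omega(X)|^2)$ for all local $X$, with $E_{\rm g}>0$.

The state is *ergodic* if the variance of the average of every local observable over a cube vanishes as the cube grows. Gapped ground states are ergodic.

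Let $\rho_A=\sum_ip_i|i\rangle\langle i|$ be the reduced state on a finite region $A$, and let $Q_A=\sum_{x\in A}q_x$. We study

$$F(A)=2\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}\,|\langle i|Q_A|j\rangle|^2 .\tag{1}$$

For a thermal state set $\varphi(E)=\tanh(\beta E/2)$. For a gapped ground state let $\varphi$ be a smooth odd function equal to $1$ for $E\ge E_{\rm g}$. Define the kernel $w$ by $\varphi(E)/E=\int w(t)e^{itE}dt$. In the thermal case $w(t)=\pi^{-1}\ln\coth(\pi|t|/2\beta)$, the kernel of quantum belief propagation [17]. Put

$$\Lambda_x=-2\int w(t)\,\tau_t(\delta q_x)\,dt,\qquad \mathfrak f_x=i[Q,\Lambda_x].\tag{2}$$

Let $\partial A$ be the set of sites of $A$ that have a neighbour outside $A$. Throughout, $C$ denotes constants that do not depend on the region.

**Theorem 1.** *For every equilibrium state and every finite region $A$,*

$$\big|F(A)-f|A|\big|\le C|\partial A|,\qquad f=\omega(\mathfrak f_0).\tag{3}$$

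Thus the nonlinear quantity (1) has a density that is an ordinary expectation value. In the thermal case $\mathfrak f_0$ has exponential tails, so the reduced state on a ball of radius $O(\ln(1/\epsilon))$ determines $f$ to accuracy $\epsilon$. This holds even where the correlation length diverges. For a gapped ground state, $f=\lim4\,{\rm Var}(Q_A)/|A|$ along cubes.

### Explicit and Spontaneous Breaking

Define

$$\mathcal E(u)=\sum_{\langle xy\rangle}(u_x-u_y)^2,\qquad {\rm Cap}(A)=\inf\mathcal E(u),$$

where the infimum runs over finitely supported real $u$ equal to $1$ on $A$. This capacity vanishes for $d\le2$. For $d\ge3$, a cube of side $L$ has capacity of order $L^{d-2}$ [18].

**Theorem 2.**

*(i) If $H$ is not symmetric, every thermal state has $f>0$.*

*(ii) If $H$ is symmetric, every thermal state satisfies*

$$F(A)\le C\beta\,{\rm Cap}(A),\tag{4}$$

*with $C$ independent of $\beta$. Hence $f=0$. If the state is ergodic and breaks the symmetry, $F(A)$ nevertheless diverges along cubes.*

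*(iii) A gapped ground state has $f>0$ if and only if it breaks the symmetry.*

The thermal QFI of a cube is therefore either of order $L^d$ or $O(L^{d-2})$, with nothing in between. Equation (4) comes from the Bogoliubov inequality and the twist argument of the Mermin–Wagner theorem [19], to which it reduces for $d\le2$.

The same proof applies to lattice fermions. For the Hubbard model with hopping amplitude $J$, at any interaction strength and filling, it gives

$$F(A)\le2\beta|J|\,{\rm Cap}(A).\tag{5}$$

Reference [2] found instead an extensive QFI, $f_{\rm BCS}L^d$, for the BCS state. The two results are consistent, because the BCS Hamiltonian with a fixed gap parameter breaks the symmetry explicitly. Equation (5) shows that the BCS value can describe a region of the number-conserving model only for $L^2\lesssim\beta|J|/f_{\rm BCS}$.

### Goldstone Phases

To show that Eq. (4) is sharp, we take the spin-$S$ antiferromagnet

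$$H=\sum_{\langle xy\rangle}\big(S^1_xS^1_y+S^2_xS^2_y+\lambda S^3_xS^3_y\big),\qquad0<\lambda\le1,\tag{6}$$

with $q_x=S^3_x+S$. Add the field $-\kappa\sum_x(-1)^xS^1_x$ on an even torus. Let $\omega$ be any limit point of the Gibbs states, taking first the infinite-volume limit and then $\kappa\downarrow0$. For $T=0$, the limit $\beta\to\infty$ is taken before both. Define the order parameter and the in-plane bond energy by

$$m=\omega\big((-1)^xS^1_x\big),\qquad e=-\omega\big(S^1_xS^1_y+S^2_xS^2_y\big).$$

**Theorem 3.** *Let $d\ge3$ and $T\ge0$, or $d=2$ and $T=0$. For a cube of side $L$,*

$$C^{-1}m^2\,\frac{L^{d-1}}{1+TL}\le F(A)\le C\,\frac{L^{d-1}}{1+TL},\tag{7}$$

*where $C$ depends only on $d$, $S$ and $\lambda$. If $d\ge3$ and $T>0$, every finite region satisfies*

$$\frac{m^2}{T+C}\,{\rm Cap}(A)\le F(A)\le\frac eT\,{\rm Cap}(A),\tag{8}$$

*and along cubes $\liminf_{L\to\infty}TF(A)/{\rm Cap}(A)\ge m^2$.*

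It is known that $m>0$ for $\lambda=1$ and $S\ge1$, both for $d\ge3$ at low temperature and for $d=2$ at $T=0$ [20–22]. In these phases the QFI obeys an area law for $L\ll1/T$ and a capacity law for $L\gg1/T$.

### Completeness beyond Independent Copies

Let $\omega_1$ and $\omega_2$ be equilibrium states of two possibly different models on $\mathbb Z^d$, with densities $f_1$ and $f_2$. Let $A$ and $A'$ be cubes of sides $L$ and $\lfloor r^{1/d}L\rfloor$. A rate $r$ is *achievable* if U(1)-covariant channels map $\rho^{(1)}_A$ to $\rho^{(2)}_{A'}$ with a trace-distance error that vanishes as $L\to\infty$. Write $\mathcal R$ for the supremum of achievable rates, and ${\rm Sym}(\omega)=\{\theta:\omega\circ\gamma_\theta=\omega\}$.

**Theorem 4.** *Let $\omega_2$ be ergodic with $f_2>0$. Then $\mathcal R\le f_1/f_2$. If $\omega_1$ is a gapped ground state, then*

$$\mathcal R=\begin{cases}f_1/f_2,&{\rm Sym}(\omega_1)\subset{\rm Sym}(\omega_2),\\0,&\text{otherwise.}\end{cases}\tag{9}$$

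Products of identical pure states are gapped ground states, and products of identical full-rank states are thermal. For such states Eq. (9) is the law of Refs. [3,4]. Taking $\omega_1$ to be a product of the states $(|0\rangle+|1\rangle)/\sqrt2$, for which $f_1=1$, identifies $f_2$ as the coherence cost per site of the interacting state. This holds at every temperature, including ergodic critical states. Equation (9) also shows that two gapped ground states with the same discrete unbroken subgroup are reversibly interconvertible.

### Quantum Mpemba Effect

Start from an equilibrium state of density $f$ and evolve it with any finite-range, translation-invariant, symmetric Hamiltonian. Let $v$ be the Lieb–Robinson velocity of that Hamiltonian, defined in Eq. (SM-1). Let $F_t$ be the QFI of a cube of side $L$ at time $t\ge0$.

**Theorem 5.** *If $L\to\infty$ with $t/L\to\zeta<\infty$, then*

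$$f\,\max(1-2v\zeta,0)^d\le\liminf\frac{F_t}{L^d}\le\limsup\frac{F_t}{L^d}\le f\,(1+2v\zeta)^d.\tag{10}$$

The density therefore stays constant at all sub-ballistic times. For two initial states with $f_1>f_2$, the densities cannot cross before

$$\zeta_*=\frac1{2v}\,\frac{f_1^{1/d}-f_2^{1/d}}{f_1^{1/d}+f_2^{1/d}}.$$

The free-fermion profile of Ref. [2] decreases linearly in $\zeta$, so this time scale is the correct one in general.

## Discussion

The proposal of Ref. [2] now has a model-independent basis. The QFI density exists in all thermal states and gapped ground states considered here, is measured by a quasi-local observable, and fixes optimal conversion rates. The growth of the QFI also distinguishes explicit from spontaneous breaking at positive temperature, although both produce a nonzero order parameter.

Several questions remain open. The sharp lower bounds for spontaneous breaking use reflection positivity, and we bracket the coefficient in Eq. (8) without determining it. For thermal inputs we prove only an upper bound on $\mathcal R$, which is not tight in general even for product states [5,23]. We have not treated general gapless ground states or computed a ballistic profile for interacting dynamics.

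## Methods

**QFI of equilibrium states.** We use the standard variational form of the QFI,

$$F(A)=\sup_O\big\{2\,\omega(i[Q_A,O])-\omega(O^2)\big\}=\sup_O\frac{\omega(i[Q_A,O])^2}{{\rm Var}(O)},\tag{11}$$

where $O$ is Hermitian and supported in $A$. It follows by completing the square around the symmetric logarithmic derivative of $\rho_A$.

Let $\Omega$ be the GNS vector of $\omega$ and set $\|X\|_\omega=\|X\Omega\|$. Define the generator $K$ by $\tau_t(X)\Omega=e^{itK}X\Omega$. For quasi-local $X=X^\dagger$ and $Y$, introduce measures $\nu_\pm$ by

$$\omega(Y\tau_t(X))=\int e^{itE}d\nu_+,\qquad\omega(\tau_t(X)Y)=\int e^{itE}d\nu_- .$$

The KMS condition states that $d\nu_-=e^{-\beta E}d\nu_+$. In a gapped ground state, $\nu_\pm$ are supported on $\{0\}\cup\pm[E_{\rm g},\infty)$ and have the same atom $\omega(X)\omega(Y)$ at zero. In both cases

$$d\nu_+-d\nu_-=\varphi\,(d\nu_++d\nu_-).\tag{12}$$

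For $Y=X$, let $\sigma_X=(\nu_++\nu_-)/2$, a positive even measure.

Define $\mathcal L(X)=-2\int w(t)\tau_t(\delta X)\,dt$. This operation multiplies the component of $X$ at frequency $E$ by $-2i\varphi(E)$. Equation (12) then gives

$$\omega(i[X,Y])=\tfrac12\,\omega(\{\mathcal L(X),Y\}),\tag{13}$$

$$\|\mathcal L(X)\|_\omega^2=4\int\varphi^2d\sigma_X,\qquad c(X):=\omega([X,[H,X]])=2\int E\varphi\,d\sigma_X.\tag{14}$$

For a finite Gibbs state, the first expression in Eq. (14) is the formula of Ref. [9].

Let $Q_u=\sum_xu_xq_x$, with $u$ finitely supported and equal to $1$ on $A$. Then $[Q_u,O]=[Q_A,O]$ in Eq. (11). Equation (13) and the Cauchy–Schwarz inequality yield

$$F(A)\le\|\mathcal L(Q_u)\|_\omega^2.\tag{15}$$

**Fluctuations of time derivatives.** There is a constant $a$, depending only on $\beta$ or $E_{\rm g}$, such that every Hermitian $X$ in the domain of $\delta^2$ satisfies

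$$\|\delta X\|_\omega^2\le a\big(\|[X,\delta X]\|+\|[\delta X,\delta^2X]\|\big).\tag{16}$$

Indeed, $E^2\le2a(1+E^2)E\varphi(E)$ on the support of $\sigma_X$. In the thermal case this follows from $E\coth(\beta E/2)\le2T+|E|$, and in the gapped case from $E\varphi(E)=|E|$. Integrating and using $d\sigma_{\delta X}=E^2d\sigma_X$ gives $\|\delta X\|_\omega^2\le a\,(c(X)+c(\delta X))$, which implies Eq. (16).

The right-hand side of Eq. (16) contains only commutators. It is therefore linear in the number of local terms of $X$, however strongly $\omega$ is correlated.

# Supplemental Material

## I. QFI density: proof of Theorem 1

**Locality.** We use the Lieb–Robinson bound in the following form [24]. Let $X$ be supported in a finite set $D$, and let $\tau^{(\ell)}$ be generated by the terms of the Hamiltonian that lie within distance $\ell$ of $D$. Then

$$\|\tau_t(X)-\tau_t^{(\ell)}(X)\|\le C|D|\,\|X\|\,e^{v|t|-\ell}.\tag{SM-1}$$

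The function $\varphi(E)/E$ and all its derivatives are square integrable. Hence $\int(1+|t|)^k|w(t)|\,dt<\infty$ for every $k$. Taking differences of successive approximations in Eq. (SM-1) gives

$$-2\int w(t)\tau_t(q_x)\,dt=\sum_{r\ge0}b_{x,r},\qquad\Lambda_x=\sum_{r\ge0}\delta b_{x,r}.$$

Here $b_{x,r}$ is Hermitian and supported in $B(x,r)$, and $\|b_{x,r}\|\le\epsilon_r$ with $\epsilon_r$ decaying faster than any power. The decay is exponential in the thermal case. Taking a commutator with $H$ or $Q$ enlarges the radius by at most $2R$ and the norm by a factor of at most $C(1+r)^d$. In particular, $\mathfrak f_x$ is a norm-convergent sum.

Define the set of boundary indices

$$P=\{(x,r):x\in A,\ B(x,r+2R)\not\subset A\}.$$

If $(x,r)\in P$, then $x$ lies within distance $r+2R$ of $\partial A$. For every $k$ it follows that

$$\sum_{(x,r)\in P}(1+r)^k\epsilon_r\le C|\partial A|\sum_r(1+r)^{k+d}\epsilon_r\le C|\partial A|.\tag{SM-2}$$

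Let $\Lambda_A=\sum_{x\in A}\Lambda_x=\mathcal L(Q_A)$, and set

$$X_\partial=\sum_{(x,r)\in P}b_{x,r},\qquad O_A=\Lambda_A-\delta X_\partial.$$

By construction $O_A$ is Hermitian and supported in $A$. It also satisfies $\omega(O_A)=0$, because it is a time derivative.

**The volume term.** Equation (13) with $Y=\Lambda_A$ gives $\|\Lambda_A\|_\omega^2=\omega(i[Q_A,\Lambda_A])$. This differs from $\sum_{x\in A}\omega(\mathfrak f_x)=f|A|$ only through terms indexed by $P$. By Eq. (SM-2),

$$\|\Lambda_A\|_\omega^2=f|A|+O(|\partial A|).\tag{SM-3}$$

**The boundary term.** For given $(x,r)$, $r'$ and $j,j'\le2$, the supports of $\delta^jb_{x,r}$ and $\delta^{j'}b_{y,r'}$ meet for at most $C(1+r)^d(1+r')^d$ sites $y$. Summing over $y$ and $r'$ and then using Eq. (SM-2) gives

$$\|[X_\partial,\delta X_\partial]\|+\|[\delta X_\partial,\delta^2X_\partial]\|\le C|\partial A|.$$

Equation (16) now yields

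$$\|\Lambda_A-O_A\|_\omega^2\le C|\partial A|.\tag{SM-4}$$

By Eq. (13), every Hermitian $O$ obeys

$$2\,\omega(i[Q_A,O])-\omega(O^2)=\|\Lambda_A\|_\omega^2-\|\Lambda_A-O\|_\omega^2.\tag{SM-5}$$

Choosing $O=O_A$ in Eq. (11), we obtain

$$\|\Lambda_A\|_\omega^2-C|\partial A|\le F(A)\le\|\Lambda_A\|_\omega^2.$$

Together with Eq. (SM-3), this proves Theorem 1. In the gapped case, Eq. (14) gives $\|\Lambda_A\|_\omega^2=4\,{\rm Var}(Q_A)$. ∎

The same counting gives three norm estimates that we use later:

$$\|O_A\|\le C|A|,\qquad\|[Q_A,[Q_A,O_A]]\|\le C|A|,\qquad\Big\|i[Q_A,O_A]-\sum_{x\in A}\mathfrak f_x\Big\|\le C|\partial A|.\tag{SM-6}$$

## II. Positivity of the density: proof of Theorem 2

For a local Hermitian $Y$ and a cube $A$, let $Y_A$ be the sum of the translates of $Y$ supported in $A$ at distance more than $2R$ from its complement. There are $|A|(1-o(1))$ such translates.

**(i)** Suppose that $f=0$. Equation (16) gives $\|\delta Y_A\|_\omega^2\le C|A|$. Taking $O=\delta Y_A$ in Eq. (11) and using Theorem 1 gives

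$$f\ge C^{-1}\,\omega(i[Q,\delta Y])^2.$$

Hence $\omega([Q,[H,Y]])=0$ for all local $Y$. Since $\omega$ is stationary, the Jacobi identity gives $\omega([G,Y])=0$, where

$$G=\sum_xi[Q,h_x]$$

is a finite-range Hamiltonian. Local operators are a core for its generator [16], so $\omega$ is invariant under the dynamics $\alpha_s$ generated by $G$.

It follows that $\omega$ is a $\beta$-KMS state for both $\tau_t$ and $\alpha_{-s}\tau_t\alpha_s$. The modular group of a KMS state is unique, and the GNS representation is faithful because the spin algebra is simple [16]. The two dynamics therefore coincide. Differentiating in $s$ and $t$ gives $[[G,H],Y]=0$ for every local $Y$.

For single-site $Y$ this identity involves finitely many terms, so it also holds on every large torus. There $[G,H]$ is a multiple of the identity. It is traceless, so it vanishes. Thus $[H,[H,Q]]=0$, and

$${\rm Tr}\big([H,Q]^\dagger[H,Q]\big)={\rm Tr}\big(Q\,[H,[H,Q]]\big)=0.$$

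So $H$ is symmetric, which proves (i).

**(ii)** The inequality $\varphi^2\le\beta E\varphi/2$ and Eqs. (14) and (15) give

$$F(A)\le\beta\,c(Q_u).\tag{SM-7}$$

Since $[h_x,Q]=0$, we may replace $Q_u$ by $\sum_{y\in B(x,R)}(u_y-u_x)q_y$ in the term $[Q_u,[h_x,Q_u]]$. Therefore

$$c(Q_u)\le4\|h_0\|\,\|q_0\|^2\sum_x\Big(\sum_{y\in B(x,R)}|u_y-u_x|\Big)^2\le C\,\mathcal E(u).$$

Minimising over $u$ proves Eq. (4).

For fermions, Eq. (SM-7) is unchanged. Its derivation uses only the KMS condition and the fact that number operators outside $A$ commute with operators in $A$. In the Hubbard model the on-site terms commute with $Q_u$. Each bond contributes $(u_x-u_y)^2$ times a hopping term of norm at most $2|J|$, which gives Eq. (5).

If $\omega$ breaks the symmetry, some local Hermitian $Y$ has $\omega(i[Q,Y])\ne0$. Equation (11) then gives

$$F(A)\ge(1-o(1))\,\frac{\omega(i[Q,Y])^2}{{\rm Var}(Y_A/|A|)}.\tag{SM-8}$$

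The right-hand side diverges if $\omega$ is ergodic.

**(iii)** The gap inequality gives

$${\rm Var}(Y_A)\le\frac{c(Y_A)}{2E_{\rm g}}\le C|A|.\tag{SM-9}$$

This proves ergodicity. With Eq. (SM-8), it gives $f>0$ whenever $\omega$ breaks the symmetry. If $\omega$ is symmetric, then $F(A)=0$ for all $A$. ∎

## III. QFI of the antiferromagnet: proof of Theorem 3

We work first with the Gibbs state $\langle\cdot\rangle$ on an even torus $\mathbb T$, in a field $0<\kappa\le1$. Let $\chi(X)=\int(2\varphi/E)\,d\sigma_X$, which is $\beta$ times the Duhamel two-point function. The Cauchy–Schwarz inequality gives $2\int|\varphi|\,d\sigma_X\le\sqrt{\chi c}$. Combining this with $\varphi^2\le|\varphi|$ and $1\le2T\varphi/E+|\varphi|$, we obtain

$$\|\mathcal L(X)\|^2_{\langle\cdot\rangle}\le\min\big\{\beta c,\ 2\sqrt{\chi c}\big\},\qquad\langle X^2\rangle\le T\chi+\tfrac12\sqrt{\chi c}.\tag{SM-10}$$

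Let $(-\nabla^2\eta)_x=\sum_{y\sim x}(\eta_x-\eta_y)$. Gaussian domination [20] states that, for every real function $\eta$,

$$\chi\Big(\sum_x(-1)^x(-\nabla^2\eta)_x\,S^a_x\Big)\le\frac{\mathcal E(\eta)}{J_a},\qquad J_2=1,\quad J_3=\lambda.\tag{SM-11}$$

The staggered field does not affect this bound [25]. To see why, let $\{a,b\}=\{2,3\}$, choose a basis in which $S^1$, $S^a$ and $iS^b$ are real, and rotate the odd sublattice by $\pi$ about axis $b$. The bond terms become

$$-S^1_xS^1_y-J_aS^a_xS^a_y-J_b(iS^b_x)(iS^b_y),$$

and the field becomes a uniform real on-site term. This is the reflection-positive form required in Ref. [20].

**Upper bounds.** A direct calculation gives

$$c(Q_u)=-\sum_{\langle xy\rangle}(u_x-u_y)^2\,\langle S^1_xS^1_y+S^2_xS^2_y\rangle+\kappa\sum_xu_x^2\,\langle(-1)^xS^1_x\rangle.$$

This tends to $e\,\mathcal E(u)$ in the limit that defines $\omega$. For each fixed $O$ in $A$, Eqs. (13) and (SM-10) give

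$$\langle i[Q_A,O]\rangle^2\le\langle O^2\rangle\,\min\big\{\beta c(Q_u),\ 2\sqrt{\chi(Q_u)c(Q_u)}\big\}.$$

Here we drop the constant shift in $q_x$. Passing to the limit with the first alternative proves the upper bound in Eq. (8).

For a cube, let $z_x$ equal $1$ on $A$ and its neighbouring sites and decrease linearly to zero over a distance $L$. Put

$$u_x=\frac1{4d}\Big(2d\,z_x+\sum_{y\sim x}z_y\Big),\qquad\eta_x=\frac{(-1)^xz_x}{4d}.$$

Then $u=1$ on $A$, $\mathcal E(u)\le CL^{d-2}$ and $u_x=(-1)^x(-\nabla^2\eta)_x$. Equation (SM-11) with $a=3$ gives $\chi(Q_u)\le CL^d$. Hence

$$F(A)\le C\min\{\beta L^{d-2},\,L^{d-1}\},$$

which is the upper bound in Eq. (7).

**Lower bounds.** Set $s_x=(-1)^xS^2_x$ and $O=\sum_{x\in A}g_xs_x$, where $g$ is real and $\sum_xg_x=1$. Then $\omega(i[Q_A,O])=m$.

The Gibbs state is invariant under a unit translation combined with a $\pi$ rotation about axis 3. The correlations of $s_x$ are therefore translation invariant, and

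$$\langle O^2\rangle=\frac1{|\mathbb T|}\sum_k|\hat g(k)|^2\,\hat S(k),$$

where $\hat S$ is their structure factor and $\hat g(k)=\sum_xg_xe^{ikx}$.

Counting overlapping terms gives $c(\sum_x\eta_xs_x)\le c_0\sum_x\eta_x^2$, with $c_0$ depending only on $d$ and $S$. Let $\varepsilon(k)=2\sum_j(1-\cos k_j)$. Applying Eqs. (SM-10) and (SM-11) to the modes $\cos kx$ and $\sin kx$ gives

$$\hat S(k)\le\frac T{\varepsilon(k)}+\frac12\sqrt{\frac{c_0}{\varepsilon(k)}}\qquad(k\ne0).$$

For $k=0$, use $\delta Q=-\kappa\sum_xs_x$. This gives $\chi(\sum_xs_x)=c(Q)/\kappa^2\le S|\mathbb T|/\kappa$. So $\hat S(0)$ is bounded at fixed $\kappa$, and its contribution vanishes as $|\mathbb T|\to\infty$. Equation (11) now yields

$$m^2\le F(A)\int\frac{d^dk}{(2\pi)^d}\,|\hat g(k)|^2\left[\frac T{\varepsilon(k)}+\frac12\sqrt{\frac{c_0}{\varepsilon(k)}}\right].\tag{SM-12}$$

For a cube, choose $g$ uniform. Then $|\hat g|\le1$ and $\int|\hat g|^2d^dk/(2\pi)^d=L^{-d}$. Splitting the integral at $|k|=1/L$ bounds it by $C(TL^{2-d}+L^{1-d})$. This proves the lower bound in Eq. (7).

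For a general region in $d\ge3$, choose the equilibrium measure

$$g_x=\frac{2d\,{\rm Es}_A(x)}{{\rm Cap}(A)},$$

where ${\rm Es}_A(x)$ is the probability that a simple random walk from $x$ never returns to $A$. It satisfies $\int|\hat g|^2\varepsilon^{-1}d^dk/(2\pi)^d=1/{\rm Cap}(A)$ [18]. Since $\varepsilon^{-1/2}\le2\sqrt d/\varepsilon$, the lower bound in Eq. (8) follows.

By Cauchy–Schwarz and $\sum_xg_x^2\le\max_xg_x$, the second term of the integral in Eq. (SM-12) is at most

$$\frac{C\,\max_x{\rm Es}_A(x)^{1/2}}{{\rm Cap}(A)}.$$

Every site of a cube of side $L$ is a corner of a subcube of side $\lfloor L/2\rfloor$. The walk returns to an infinite orthant almost surely, by the central limit theorem and the Hewitt–Savage law. Hence $\max_x{\rm Es}_A(x)\to0$ along cubes, which proves the last statement. ∎

## IV. Conversion rates: proof of Theorem 4

Write $\rho_\theta=e^{-i\theta Q}\rho\,e^{i\theta Q}$, and let $\mathcal F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ be the fidelity.

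### A. Gaussian overlaps

Let $\omega$ be an ergodic equilibrium state and $A$ a cube of $n$ sites. Equation (SM-6) and ergodicity give

$$\big\|i[Q_A,O_A]/n-f\big\|_\omega\to0.\tag{SM-13}$$

Define a self-adjoint operator $Y'$, commuting with all lattice observables, as follows. In the gapped case, $Y'=\omega(Q_A)$. In the thermal case,

$$Y'=\mathcal J\left(\int\frac{\tau_t(Q_A)\,dt}{\beta\cosh(\pi t/\beta)}\right)\mathcal J,$$

where $\mathcal J$ is the modular conjugation. This is the analogue of the optimal purification of Ref. [4].

For Hermitian $X$, the thermal state satisfies $\mathcal JX\Omega=e^{-\beta K/2}X\Omega$. Hence $Y'\Omega=e^{-\beta K/2}\,{\rm sech}(\beta K/2)\,Q_A\Omega$. In both cases $Z=Q_A-Y'$ therefore obeys

$$Z\Omega=\varphi(K)Q_A\Omega=\tfrac i2\Lambda_A\Omega.\tag{SM-14}$$

**Lemma.** *Let $W$ be an operator on the GNS space with $\|W\|\le1$ that commutes with $Y'$ and with all observables in $A$. Then, uniformly in $W$ and in bounded $s$,*

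$$\langle\Omega,We^{isZ/\sqrt n}\Omega\rangle=e^{-fs^2/8}\,\langle\Omega,W\Omega\rangle+o(1).\tag{SM-15}$$

*Proof.* We derive a differential equation, in the spirit of the Stein–Tikhomirov method [26]. Let $U=e^{isZ/\sqrt n}$ and $I(s)=\langle\Omega,WU\Omega\rangle$. Since $Z$ commutes with $WU$, Eq. (SM-14) gives

$$I'(s)=\frac i{2\sqrt n}\,\langle\Omega,\{Z,WU\}\Omega\rangle=\frac1{4\sqrt n}\,\langle\Omega,[\Lambda_A,WU]\Omega\rangle.$$

By Eq. (SM-4), replacing $\Lambda_A$ with $O_A$ causes an error $O((|\partial A|/n)^{1/2})$. The operator $O_A$ commutes with $W$ and $Y'$. Taylor's theorem and Eq. (SM-6) then give

$$[O_A,WU]=WU\Big(-\frac s{\sqrt n}\,i[Q_A,O_A]+O(s^2)\Big),$$

with the remainder bounded in norm. Using Eq. (SM-13), we find $I'(s)=-\tfrac14fs\,I(s)+o(1)$. Integration gives Eq. (SM-15). ∎

### B. Upper bound

For Hermitian $O$ and unit vectors $\psi,\psi'$, let $\mu,\mu'$ be the means of $O$ and $\Delta,\Delta'$ its standard deviations. Fleming's inequality [27] reads

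$$|\mu-\mu'|\,|\langle\psi,\psi'\rangle|\le(\Delta+\Delta')\sqrt{1-|\langle\psi,\psi'\rangle|^2}.\tag{SM-16}$$

It follows from the identity

$$(\mu-\mu')\langle\psi,\psi'\rangle=\langle\psi,(O-\mu')\psi'\rangle-\langle(O-\mu)\psi,\psi'\rangle,$$

because $(O-\mu)\psi\perp\psi$ and $(O-\mu')\psi'\perp\psi'$.

For the target state, take $n'=|A'|$, $O=O_{A'}/\sqrt{n'}$ and $\theta=s/\sqrt{n'}$. By Eqs. (SM-3) and (SM-4), $O$ has mean zero and variance $f_2+o(1)$. Equations (SM-6) and (SM-13) give

$$\|\gamma_\theta(O)-O-sf_2\|_{\omega_2}\to0.$$

In the rotated state, $O$ thus has mean $sf_2+o(1)$ and variance $f_2+o(1)$. Applying Eq. (SM-16) to the purifications that attain the fidelity gives

$$\mathcal F\big(\rho^{(2)}_{A'},\rho^{(2)}_{A',\theta}\big)\le(1+f_2s^2/4)^{-1/2}+o(1).$$

For the input, the Bures distance $\sqrt{2-2\mathcal F}$ is at most the orbit length $|\theta|\sqrt{F(A)}/2$. Theorem 1 therefore gives

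$$\mathcal F\big(\rho^{(1)}_A,\rho^{(1)}_{A,\theta}\big)\ge1-\frac{f_1s^2}{8r}-o(1).$$

Fidelity cannot decrease under a channel and is uniformly continuous in trace distance. By covariance, every achievable rate satisfies

$$1-\frac{f_1s^2}{8r}\le(1+f_2s^2/4)^{-1/2}.$$

Letting $s\to0$ gives $r\le f_1/f_2$.

If some $\theta$ fixes $\omega_1$ but not $\omega_2$, every output is invariant under $\theta$. A fixed local observable then distinguishes the output from the target, so $\mathcal R=0$.

### C. Achievability

We estimate the angle and then convert locally, following the strategy used for independent copies in Ref. [28].

Let $\omega_1$ be gapped, with ${\rm Sym}(\omega_1)\subset{\rm Sym}(\omega_2)$. Since $f_2>0$, we have ${\rm Sym}(\omega_1)=(2\pi/p)\mathbb Z$ for some integer $p$, and $f_1>0$ by Theorem 2. Both families of rotated states have period $2\pi/p$.

Fix $r<f_1/f_2$ and let $n=|A|$. Choose a cube $A_1$ in a corner of $A$ such that $f_1|A_1|/n\to rf_2$. The remainder $A\setminus A_1$ contains any fixed number of disjoint cubes of volume proportional to $n$.

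**Step 1: estimation.** Every local operator is a finite sum of operators of definite charge. We can therefore choose local $X_1,\dots,X_k$ with

$$\gamma_\theta(X_j)=e^{i\nu_j\theta}X_j,\qquad\omega_1(X_j)\ne0,\qquad\gcd(\nu_1,\dots,\nu_k)=p.$$

In $2k$ disjoint cubes in $A\setminus A_1$, measure the spatial averages of the real and imaginary parts of the $X_j$. By Eq. (SM-9), their variances in the rotated state are $O(1/n)$, uniformly in $\theta$. This determines each $\nu_j\theta$ modulo $2\pi$. Since $p$ is an integer combination of the $\nu_j$, it also determines $\theta$ modulo $2\pi/p$.

Round the estimate $\hat\theta$ to a periodic grid with spacing between $1/(2\sqrt n)$ and $1/\sqrt n$. By Chebyshev's inequality, for each $\epsilon>0$ there is an $M$, independent of $n$ and $\theta$, such that

$$|\hat\theta-\theta|\le M/\sqrt n\pmod{2\pi/p}$$

with probability at least $1-\epsilon$. At most $4M+1$ outcomes lie in this window.

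**Step 2: local conversion.** In the two GNS spaces, define

$$\xi_s=e^{-isZ_{A_1}/\sqrt n}\,\Omega_1\in\mathcal H_1,\qquad\psi_s=e^{-isZ_{A'}/\sqrt n}\,\Omega_2\in\mathcal H_2.$$

Their restrictions to $A_1$ and $A'$ are the input and target states rotated by $s/\sqrt n$.

Factorise $\mathcal H_1=\mathcal H_{A_1}\otimes\mathcal H'$. In the gapped case $Y'$ is a scalar, so the Lemma applies to every contraction $W$ on $\mathcal H'$. Both families have the same limiting Gaussian overlap, $e^{-rf_2(s-s')^2/8}$. Hence, uniformly in $W$,

$$\langle\xi_s,W\xi_{s'}\rangle=\langle\psi_s,\psi_{s'}\rangle\,\langle\Omega_1,W\Omega_1\rangle+o(1).\tag{SM-17}$$

Take a finite net $s_1,\dots,s_N$ in $[-M,M]$ and form the vectors

$$\frac1{\sqrt N}\sum_j|j\rangle\otimes\xi_{s_j},\qquad\frac1{\sqrt N}\sum_j|j\rangle\otimes\psi_{s_j}\otimes\Omega_1.$$

By Eq. (SM-17), their reduced states on $\mathbb C^N\otimes\mathcal H'$ differ by $o(1)$ in trace norm. Uhlmann's theorem provides an isometry $V:\mathcal H_{A_1}\to\mathcal H_2\otimes\mathcal H_{A_1}$ with

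$$\|V\xi_{s_j}-\psi_{s_j}\otimes\Omega_1\|\to0\quad\text{for every }j.$$

By Eqs. (SM-3) and (SM-14), both families are Lipschitz in $s$, uniformly in $n$. Refining the net slowly with $n$ makes the convergence uniform on $[-M,M]$. The channel $\mathcal N={\rm Tr}_{A_1}[V\cdot V^\dagger]$ therefore satisfies

$$1-\big\langle\psi_s,\mathcal N\big(\rho^{(1)}_{A_1,s/\sqrt n}\big)\psi_s\big\rangle\le\eta_n\to0\qquad(|s|\le M).\tag{SM-18}$$

**Step 3: the covariant channel.** Given $\hat\theta$, rotate $A_1$ by $-\hat\theta$, apply $\mathcal N$, restrict the output to $A'$ and rotate it by $\hat\theta$.

The measurement of Step 1 acts outside $A_1$. Thus the conditional state of $A_1$, multiplied by the probability of its outcome, is bounded above by $\rho^{(1)}_{A_1,\theta}$ as an operator. The left-hand side of Eq. (SM-18) is a positive linear functional of the input. For each outcome in the window, the probability times the conditional infidelity is therefore at most $\eta_n$.

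Summing over outcomes and using the concavity of the square root, the trace-distance error is at most

$$\epsilon+\sqrt{(4M+1)\,\eta_n},$$

uniformly in $\theta$. Averaging this channel over U(1) makes it covariant without increasing the bound. Letting $n\to\infty$ and then $\epsilon\to0$ shows that $r$ is achievable. ∎

## V. QFI in quench dynamics: proof of Theorem 5

Let $\alpha_t$ be generated by the post-quench Hamiltonian $H'$, with each term commuting with $Q$. Put $\ell=\lceil vt+\sqrt L\rceil$. Let $A^\pm$ be the cubes concentric with $A$ of sides $L\pm2\ell$. All errors from Eq. (SM-1) below are polynomials in $L$ multiplied by $e^{-\sqrt L}$, and so tend to zero.

**Lower bound.** There is nothing to prove if $2v\zeta\ge1$. Otherwise, let $\alpha^A$ be generated by the terms of $H'$ inside $A$, and set

$$O'=\alpha^A_{-t}(O_{A^-}).$$

This operator is supported in $A$, and $\alpha^A$ conserves $Q_A$. By Eqs. (SM-1) and (SM-6), the operators $\alpha_t(O')$, $\alpha_t(O'^2)$ and $\alpha_t([Q_A,O'])$ differ by $o(1)$ in norm from $O_{A^-}$, $O_{A^-}^2$ and $[Q_{A^-},O_{A^-}]$, respectively.

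Insert $O'$ into Eq. (11) for the state $\omega\circ\alpha_t$. Equations (SM-3)–(SM-5) give

$$F_t\ge f|A^-|-CL^{d-1}.$$

**Upper bound.** Because $H'$ is symmetric, $[H',Q_{A^+}]$ is a sum of $O(L^{d-1})$ bounded local terms near the boundary of $A^+$. Integrating over time and applying Eq. (SM-1) gives

$$\alpha_{-t}(Q_{A^+})=Q_{A^+}+X_{\rm out}+X_{\rm err},$$

where $X_{\rm out}$ is supported outside $A$ and $\|X_{\rm err}\|=o(1)$. For Hermitian $O$ supported in $A$, it follows that

$$\alpha_t([Q_A,O])=\big[Q_{A^+}-\alpha_t(X_{\rm err}),\ \alpha_t(O)\big].$$

Equation (13) then yields

$$\big|\omega(\alpha_t([Q_A,O]))\big|\le\big(\|\Lambda_{A^+}\|_\omega+2\|X_{\rm err}\|\big)\,\|\alpha_t(O)\|_\omega.$$

By Eqs. (11) and (SM-3), $F_t\le f|A^+|+o(L^d)$. Dividing both bounds by $L^d$ proves Eq. (10). ∎
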